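\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Components of commuting varieties]{The components of the commuting variety of a reductive group and its Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a reductive group, not necessarily connected, over an algebraically closed field of any characteristic. We determine the irreducible components of the variety of pairs $(g,x)$, where $g \in G$ fixes an element $x$ of the Lie algebra. They are indexed by explicit conjugacy classes of the Weyl group. For connected $G$ in odd characteristic $p$, the variety is irreducible exactly when $p$ is not a torsion prime, and otherwise it is not even equidimensional. For symplectic and orthogonal groups in characteristic $2$, we show that the components found by Fulman, Guralnick and Stong are the only ones.
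\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over an algebraically closed field $k$ of characteristic $p \geq 0$, and let $\fg$ be its Lie algebra. We write $gx$ for $\mathrm{Ad}(g)x$ and put
\[ X_G = \{ (g,x) \in G \times \fg : gx = x \}. \]
This variety collects the stabilizers of all elements of $\fg$. Over a finite field, Burnside's lemma shows that its number of points is the order of the finite group times the number of adjoint orbits.

The first question about a commuting variety is to find its irreducible components. Motzkin and Taussky \cite{MT} showed that commuting pairs of matrices form an irreducible variety. Richardson \cite{Ri} extended this to reductive Lie algebras in characteristic $0$, and Levy \cite{Le} to very good characteristic. Roman \cite{Ro} recently treated $\mathfrak{sp}(2n)$ in characteristic $2$. The variety $X_G$ was studied by Fulman, Guralnick and Stong \cite{FGS}. They point out that the argument of Richardson and Levy adapts to $X_G$ in very good characteristic. For symplectic and orthogonal groups in characteristic $2$, they count the adjoint orbits over finite fields and deduce that $X_G$ has many components of maximal dimension. The leading term of such a count says nothing about components of smaller dimension.

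In this paper we find all the components of $X_G$, for every $G$ and every $p$. The group $G$ may be disconnected.

We need some notation. Let $T$ be a maximal torus, $\ft$ its Lie algebra and $\Phi$ the root system. Put $W = N_G(T)/T$, and let $W^\circ \leq W$ be the Weyl group of $G^\circ$. We write $\dot w$ for a representative of $w \in W$, and $\alpha(h)$ for $d\alpha(h)$. Let $\ft^w$ be the fixed space of $w$, and set
\[ \Phi_w = \{ \alpha \in \Phi : \alpha(\ft^w) = 0 \}. \]
Call a root system {\it thin} if it is empty, or if $p=2$ and all its irreducible components have type $A_1$. If $\Phi_w$ is thin, then $w$ permutes the pairs $\pm\alpha$ in $\Phi_w$. A cycle of length $\ell$ of this permutation is {\it negative} if $w^\ell \alpha = -\alpha$ for the roots $\alpha$ in it, and {\it positive} otherwise. We call $w$ {\it admissible} if
\begin{enumerate}
\item $\Phi_w$ is thin, and
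\item $\ft^v = \ft^w$ whenever $v = s_{\alpha_1} \cdots s_{\alpha_j} w$ with $\alpha_1, \ldots, \alpha_j \in \Phi_w$ in distinct negative cycles.
\end{enumerate}
For $p \neq 2$ this says only that $w$ fixes an element of $\ft$ on which no root vanishes.

Given an admissible $w$, let $H$ be the subgroup generated by $T$ and the root subgroups for $\Phi_w$. Let $e$ be a sum of nonzero root vectors, one for each pair $\pm\alpha$ that lies in a negative cycle. Let $X_w$ be the closure of the set of $G^\circ$-conjugates of the pairs
\[ (g, h+e), \qquad g \in H\dot w, \quad ge = e, \quad h \in \ft^w. \]
For $p \neq 2$ this is the closure of the set of conjugates of $T\dot w \times \ft^w$.

\begin{thm} \label{main}
The map $w \mapsto X_w$ induces a bijection from the $W^\circ$-conjugacy classes of admissible elements of $W$ to the irreducible components of $X_G$. Moreover
\[ \dim X_w = \dim G + \dim \ft^w. \]
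\end{thm}

In particular, if $p \neq 2$, the pairs with $x$ regular semisimple are dense in $X_G$.

The next result gives the exact range in which the analogue of Richardson's theorem holds. Recall from \cite{St2} that the torsion primes of a connected group $G$ are the primes dividing the order of the fundamental group of its derived group, together with the following primes for its simple factors: $2$ for $B_n$ ($n \geq 3$), $D_n$ ($n \geq 4$) and $G_2$; $2$ and $3$ for $F_4$, $E_6$ and $E_7$; and $2$, $3$ and $5$ for $E_8$.

\begin{thm} \label{irred}
Let $G$ be connected. Then $X_G$ is irreducible if and only if $p$ is not a torsion prime of $G$ and no root vanishes identically on $\ft$.
\end{thm}

The second condition is automatic unless $p=2$. For example, $X_G$ is irreducible for $G_2$ in the bad characteristic $3$, and for $SL(n)$ with $n \geq 3$ in every characteristic. At an odd torsion prime, the extra components are always smaller than $X_1$.

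\begin{thm} \label{odd}
Let $G$ be simple, either simply connected or adjoint, and let $p$ be odd. The components of $X_G$ other than $X_1$ are those in the following table, where classes of $W$ are labelled as in \cite{Ca}.
\[
\begin{array}{l|c|l|c}
G & p & w & \dim X_w - \dim G \\ \hline
PGL(n) & p \mid n & (n/p)A_{p-1} & n/p \\
F_4 & 3 & A_2 + \tilde A_2 & 2 \\
E_6 \ \text{simply connected} & 3 & 3A_2 & 3 \\
E_6 \ \text{adjoint} & 3 & 2A_2, \ 3A_2 & 3, \ 3 \\
E_7 & 3 & 3A_2 & 3 \\
E_8 & 3 & 3A_2, \ 4A_2 & 4, \ 4 \\
E_8 & 5 & 2A_4 & 2
\end{array}
\]
\end{thm}

For the groups considered in \cite{FGS}, there are no small components.

\begin{thm} \label{classical}
Let $p=2$. If $G$ is $Sp(2n)$, $O(2n)$ or $SO(2n+1)$, then $X_G$ has exactly $n+1$ components. If $G = SO(2n)$, it has exactly $\lfloor n/2 \rfloor + 1$. All of these have dimension $\dim G + n$.
\end{thm}

For spin groups and exceptional groups in characteristic $2$, Theorem \ref{main} reduces the listing of the components to a finite computation in $W$. We give examples but no full table.

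As in \cite{Ri} and \cite{Le}, the proof passes to the centralizer of the semisimple part of $x$. One must then rule out components on which $\ad x$ is always nilpotent. We do this by comparing a lower bound, found by counting equations, with the dimension forced by the finiteness of the number of nilpotent orbits. Roman \cite{Ro} makes a comparison of this kind for pairs in $\mathfrak{sp}(2n)$. In our setting the naive count falls just short. We gain the missing dimension from an invariant quadratic form, which makes one equation redundant. Apart from their finiteness, we use nothing about the classification of nilpotent orbits.

Section 2 contains the dimension estimates. Section 3 gives the reduction and treats thin root systems. In Section 4 we go through the simple groups and finish the proof of Theorem \ref{main}. The other theorems are deduced in Section 5.

\section{Counting equations}

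We use the following standard facts; see \cite[4.4, 9.1, 11.8, 13.19, 14.26]{Bo}. Every $x \in \fg$ has a Jordan decomposition $x_s + x_n$. A semisimple element is conjugate to an element of $\ft$, and a nilpotent element to a sum of positive root vectors. For $h \in \ft$, the group $C_G(h)^\circ$ is reductive with root system $\Phi_h = \{\alpha : \alpha(h) = 0\}$, and its Lie algebra is the centralizer of $h$ in $\fg$. By the conjugacy of maximal tori, every connected component of $C_G(h)$ meets $N_G(T)$. We also use the theorem that a reductive group has finitely many nilpotent orbits in every characteristic \cite{HS, LS}.

In this section $H$ is a connected reductive group with maximal torus $T$, and $A$ is a connected component of a linear algebraic group with identity component $H$. We call $A$ a {\it coset}. Modules and invariants are taken with respect to the group generated by $A$. For a module $V$, put
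\[ X(A,V) = \{ (g,x) \in A \times V : gx = x \}. \]
The {\it excess} of an irreducible subvariety $Y$ is $\dim Y - \dim H$. Let $\rho(V)$ be the least excess of a component of $X(A,V)$.

The map from $A$ onto its image in $GL(V)$ is flat, with fibres of constant pure dimension. So the excesses of the components, and the closures of their projections to $V$, depend only on this image. We may therefore change $H$ by a central isogeny or a central torus acting trivially on $V$.

\begin{lem} \label{equations}
\begin{enumerate}
\item If $V \to V'$ is a map of modules with cokernel of dimension $c$, then $\rho(V) \geq \rho(V') - c$.
\item Let $(g,v) \in X(A,V)$. Suppose that $f_1, \ldots, f_d$ are invariant polynomials whose differentials at $v$ are linearly independent. Then every component through $(g,v)$ has excess at least $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V''$ be the image and $K$ the kernel of the map. The variety $X(A,V'')$ is cut out of $X(A,V')$ by $c$ linear equations, so $\rho(V'') \geq \rho(V') - c$. The preimage of $X(A,V'')$ in $A \times V$ is isomorphic to $X(A,V'') \times K$. On this preimage $gx - x$ takes values in $K$, so $X(A,V)$ is cut out of it by $\dim K$ equations. Hence $\rho(V) \geq \rho(V'')$, proving (1).

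For (2), add $\dim V - d$ linear forms $\lambda_j$ to the $f_i$ to get a map $\Theta : V \to k^{\dim V}$ which is \'etale at $v$. Near $(v,v)$, the equation $\Theta(x') = \Theta(x)$ is equivalent to $x' = x$. Since the $f_i$ are invariant, $X(A,V)$ is defined near $(g,v)$ by the $\dim V - d$ equations $\lambda_j(g'x) = \lambda_j(x)$.
\end{proof}

Let $\fz$ be the subspace of $\ft$ on which all roots of $H$ vanish. It is fixed pointwise by $H$, and $\ad x$ is nilpotent if and only if $x_s \in \fz$. Let $\fz^A$ be the subspace of $\fz$ fixed by $A$, and let $N(A)$ be the closed subset of $X(A,\fh)$ where $\ad x$ is nilpotent. A component of $X(A,\fh)$ which is contained in $N(A)$ will be called a {\it nilpotent component}.

\begin{lem} \label{nilp}
Every component of $N(A)$ has excess $\dim \fz^A$, and is stable under conjugation by $H$ and under translation by $\fz^A$.
\end{lem}

\begin{proof}
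The points of $N(A)$ are the pairs $(g, z+n)$ with $z \in \fz^A$, $n$ nilpotent and $gn = n$. Given $n$, the possible $g$ form a coset of $C_H(n)$, if there are any. So each of the finitely many nilpotent orbits contributes finitely many irreducible sets, each of dimension $\dim H + \dim \fz^A$ and with the stated stability.
\end{proof}

Choose $\sigma \in A$ normalizing $T$ and a Borel subgroup $B \supseteq T$ of $H$.

\begin{lem} \label{zero}
Let $V_0$ be the zero weight space of a module $V$. Let $V'$ be a subspace of $V$ fixed pointwise by $A$, with $\dim V' < \dim V_0^\sigma$. Then $A \times V'$ is not a component of $X(A,V)$.
\end{lem}

\begin{proof}
Every automorphism of $H$ preserves a Borel subgroup \cite[7.2]{St1}, so every element of $A$ is conjugate to some $g \in B\sigma$. Filtering $V$ by the heights of its weights shows that $V_0$ is a subquotient on which $g$ acts as $\sigma$. Thus $\dim V^g \geq \dim V_0^\sigma$ for all $g \in A$. Over a dense open subset of $A$, the variety $X(A,V)$ is therefore a vector bundle of rank greater than $\dim V'$. The closure of this bundle properly contains $A \times V'$.
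\end{proof}

We write $e_\alpha$ for a nonzero root vector.

\begin{lem} \label{criterion}
Suppose that the root system of $H$ is irreducible and not thin.
\begin{enumerate}
\item Every nilpotent component contains a pair $(g,n)$ with $n$ nilpotent and nonzero.
\item Suppose that $\fh$ has $\dim \fz^A$ linearly independent invariant linear forms, and an invariant quadratic form whose polar form $\beta$ satisfies $\beta(e_\alpha, e_{-\alpha}) \neq 0$ for all roots $\alpha$. Then there are no nilpotent components.
\end{enumerate}
\end{lem}

\begin{proof}
The coroot of the highest root gives an element of $\ft^\sigma$. Some root takes the value $1$ on it, except in type $A_1$, where the value is $2$ and $p \neq 2$. So $\dim \ft^\sigma > \dim \fz^A$, and $A \times \fz^A$ is not a component by Lemma \ref{zero}. Now (1) follows from Lemma \ref{nilp}.

For (2), take $(g,n)$ as in (1). As $n \notin \ft$, it has a nonzero coordinate along some $e_\alpha$. Then $\beta(n, e_{-\alpha}) \neq 0$, whereas invariant linear forms vanish on $e_{-\alpha}$. By Lemma \ref{equations}(2), the component has excess at least $\dim \fz^A + 1$. This contradicts Lemma \ref{nilp}.
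\end{proof}

\section{Reduction to nilpotent components}

Throughout this section $h \in \ft$, $H = C_G(h)^\circ$, and $A$ is a connected component of $C_G(h)$. Note that $h \in \fz^A$, and that there are only finitely many possible pairs $(H,A)$.

\subsection{A slice}

The next lemma is a simple case of the slice method of \cite{Lu}. The proof works in all characteristics.

\begin{lem} \label{slice}
Let $Y$ be a component of $N(A)$. Then $\overline{G^\circ Y}$ has dimension $\dim G + \dim \fz^A$. It is a component of $X_G$ if and only if $Y$ is a component of $X(A,\fh)$. Every component of $X_G$ arises in this way from some $h$, $A$ and $Y$.
\end{lem}

\begin{proof}
Let $\fh'$ be the open set of $x \in \fh$ such that $\ad x$ is invertible on $\fg/\fh$. Let $X' = X(A,\fh) \cap (A \times \fh')$ and $M = G^\circ \times^H \fh'$. The map $\pi : M \to \fg$ given by $[a,x] \mapsto ax$ has bijective differential, so it is \'etale.

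Fix $\gamma \in A$. The elements of $G^\circ \gamma$ act on $M$ by
\[ b\gamma \cdot [a,x] = [b \gamma a \gamma^{-1}, \gamma x], \]
and $\pi$ is equivariant. By base change,
\[ \{ (g,m) \in G^\circ\gamma \times M : \pi(gm) = \pi(m) \} \]
is \'etale over $X_G$. The diagonal of an \'etale map is open, so the condition $gm = m$ defines an open subset. This subset is $G^\circ \times^H X'$. Hence $G^\circ \times^H X' \to X_G$ is \'etale.

By Lemma \ref{nilp}, $Y$ contains a pair $(g, h+n)$ with $n$ nilpotent, so $Y$ meets $X'$. An \'etale map preserves the dimensions of irreducible subsets, and a point is the generic point of a component if and only if its image is. This proves the first two assertions.

Finally, any pair $(g,x) \in X_G$ is conjugate to one with $x_s \in \ft$, and $g$ fixes $x_s$. So the finitely many sets $G^\circ Y$ cover $X_G$.
\end{proof}

\subsection{Thin root systems}

Suppose now that $\Psi = \Phi_h$ is thin. Write $\Psi = \{\pm\alpha_1, \ldots, \pm\alpha_m\}$, so that $m = 0$ unless $p = 2$. Let $\varphi_i : SL(2) \to H$ be the homomorphism attached to $\alpha_i$. Let $U = \{u(s)\}$ be the upper unitriangular subgroup of $SL(2)$, and put $e_i = d\varphi_i(E_{12})$. We may choose $\sigma \in A$ which normalizes $T$ and permutes the $\varphi_i$. By a {\it cycle} we mean a cycle of $\sigma$ on $\{1, \ldots, m\}$. Choose an index $i_c$ in each cycle $c$.

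The nilpotent orbits of $H$ are represented by the elements $e_S = \sum_{i \in S} e_i$. Different sets $S$ give different orbits, because $S$ lists the simple factors of $H$ that move $e_S$. The orbit of $e_S$ is stable under $A$ exactly when $S$ is a union of cycles. If $Z$ is the connected centre of $H$, then
\[ C_H(e_S) = Z \prod_{i \in S} \varphi_i(U) \prod_{i \notin S} \varphi_i(SL(2)), \]
which is connected. So $N(A)$ has one component $Y_S$ for each union of cycles $S$. It is the closure of the set of $H$-conjugates of $C_H(e_S)\sigma \times (\fz^A + e_S)$.

For $g \in A$ and a cycle $c$ of length $\ell$, let $g_c \in PGL(2)$ be the automorphism that $g^\ell$ induces on the $i_c$-th simple factor. Conjugation within $C_H(e_S)$ brings any element of $C_H(e_S)\sigma$ to the form
\begin{equation} \label{normal}
g = \zeta \prod_c \varphi_{i_c}(a_c) \cdot \sigma, \qquad \zeta \in Z,
\end{equation}
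and then $g_c$ is the image of $a_c$. On a dense open subset we can also arrange that $a_c = u(s_c)$ with $s_c \neq 0$ for $c \subseteq S$, and that $a_c$ is diagonal with $g_c^2 \neq 1$ for the other cycles. We then say that $g$ is in {\it normal form}.

Let $w_S \in W$ be the product of the reflections $s_{\alpha_{i_c}}$, $c \subseteq S$, and the image of $\sigma$. Its negative cycles on $\Psi$ are those contained in $S$. Two elements of $W(\Psi) w_\emptyset$ are conjugate under $W(\Psi)$ if and only if they have the same negative cycles.

\begin{lem} \label{thin}
$Y_S$ is a component of $X(A,\fh)$ if and only if $\ft^{w_R} \subseteq \fz$ for every union of cycles $R \subseteq S$.
\end{lem}

\begin{proof}
Suppose that $Y_S$ is properly contained in an irreducible closed subset $Y'$ of $X(A,\fh)$. Then $Y' \not\subseteq N(A)$. So $Y'$ contains a pair $(g,x)$ such that $\ad x$ is not nilpotent and $g_c^2 \neq 1$ for all $c \not\subseteq S$. After conjugating by $H$, we have $y = x_s \in \ft \setminus \fz$. Then $g \in C_H(y)^\circ \dot v$ for some $v \in W(\Psi)w_\emptyset$ fixing $y$.

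The indices $i$ with $\alpha_i(y) = 0$ form a union of cycles. Multiplying $v$ by reflections in such roots, we may assume that these cycles are positive for $v$. Let $c$ be a negative cycle of $v$. Then $C_H(y)^\circ$ acts on the simple factors in $c$ through $T$. So $g_c$ inverts a maximal torus of $PGL(2)$, and hence $g_c^2 = 1$. This forces $c \subseteq S$. Thus $v$ is conjugate under $W(\Psi)$ to some $w_R$ with $R \subseteq S$, and $\ft^{w_R} \not\subseteq \fz$.

Conversely, suppose that $y \in \ft^{w_R} \setminus \fz$ with $R \subseteq S$. Then $m > 0$, so $p = 2$. The value $\lambda_c = \alpha_i(y)$ is the same for all $i$ in a cycle $c$. By enlarging $R$, we may assume that $\lambda_c \neq 0$ for all $c \subseteq S \setminus R$. Take $g$ in normal form \eqref{normal} and $z \in \fz^A$. It suffices to show that $(g, z + e_S)$ is a limit of pairs in $X(A,\fh) \setminus N(A)$.

Let $g'$ be obtained from $g$ by replacing $a_c$ with a diagonal matrix $\mathrm{diag}(d_c, d_c^{-1})$ for each $c \subseteq S \setminus R$. For $c \subseteq R$, since $p=2$ we can write
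\[ u(s_c) = b_c \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} b_c^{-1}, \qquad b_c \in SL(2). \]
The element $b = \prod_{c \subseteq R} \prod_{i \in c} \varphi_i(b_c)$ commutes with $\sigma$, and $b^{-1} g' b \in T \dot w_R$. So $g'$ fixes $y' = by$. It also fixes $z + e_R$.

For $t \neq 0$ put
\[ u_t = \prod_{c \subseteq S \setminus R} \ \prod_{i \in c} \varphi_i \bigl( u(\lambda_c^{-1} t^{-2}) \bigr). \]
This commutes with $\sigma$ and with $b$. The element $g_t = u_t g' u_t^{-1}$ fixes
\[ x_t = u_t (t^2 y' + z + e_R) = t^2 y' + z + e_S. \]
Now take $d_c = 1 + t\sqrt{\lambda_c s_c}$. Then $g_t$ has the form \eqref{normal}, and its factor at $c \subseteq S \setminus R$ is
\[ \begin{pmatrix} d_c & \lambda_c^{-1} t^{-2} (d_c + d_c^{-1}) \\ 0 & d_c^{-1} \end{pmatrix}
= \begin{pmatrix} d_c & s_c/d_c \\ 0 & d_c^{-1} \end{pmatrix}. \]
Hence $(g_t, x_t)$ tends to $(g, z + e_S)$ as $t \to 0$. The elements $x$ with $\ad x$ nilpotent form a closed cone which does not contain $y'$. So $x_t$ lies outside this cone for all but finitely many $t$.
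\end{proof}

\begin{lem} \label{reduction}
\begin{enumerate}
\item If $w$ is admissible, then $X_w$ is a component of $X_G$ of dimension $\dim G + \dim \ft^w$.
\item Every component which arises in Lemma \ref{slice} from an $h$ with $\Phi_h$ thin equals $X_w$ for some admissible $w$.
\item If $w$ and $w'$ are admissible, then $X_w = X_{w'}$ if and only if they are $W^\circ$-conjugate.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be admissible. Choose $h \in \ft^w$ with $\Phi_h = \Phi_w$, and take $A = H\dot w$. Then $\fz^A = \ft^w$. If $S$ is the union of the negative cycles of $w$, then $X_w = \overline{G^\circ Y_S}$. Up to conjugation by $W(\Psi)$, which fixes $\fz$ pointwise, the elements $v$ in the definition of admissibility are the $w_R$ with $R \subseteq S$. So (1) follows from Lemmas \ref{slice} and \ref{thin}.

In (2), the component is $\overline{G^\circ Y_S}$, where $\ft^{w_R} = \fz^A$ for all $R \subseteq S$ by Lemma \ref{thin}. Since $h \in \fz^A$, we get $\Phi_{w_S} = \Psi$. Thus $w_S$ is admissible and the component is $X_{w_S}$.

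In (3), conjugate elements clearly give the same variety. Suppose that $X_w = X_{w'}$. Then some $a \in G^\circ$ takes a pair $(g, h+e)$ for $w$, with $\Phi_h = \Phi_w$, to a pair $(g', h'+e')$ for $w'$, with $\Phi_{h'} = \Phi_{w'}$. We have $ah = h'$, so $a \in C_G(h')^\circ N_{G^\circ}(T)$ by the conjugacy of maximal tori. After replacing $w$ by a $W^\circ$-conjugate, we may assume that $h = h'$ and $a \in H$. Then $H\dot w = H\dot w'$, and $e$ is $H$-conjugate to $e'$. So $w$ and $w'$ have the same negative cycles, and they are conjugate under $W(\Psi)$.
\end{proof}

\section{Simple groups}

By Lemmas \ref{slice} and \ref{reduction}, Theorem \ref{main} follows from the next result.

\begin{thm} \label{nonil}
Let $H$ be a connected reductive group whose root system is not thin. Then $X(A,\fh)$ has no nilpotent components, for any coset $A$.
\end{thm}

The proof occupies this section, and is by induction on the number of roots.

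\subsection{First reductions}

\begin{lem} \label{simple}
Let $H_1$ be a simple factor of $H$, with simply connected cover $L$. If no coset of $L$ has a nilpotent component, then no coset of $H$ has one.
\end{lem}

\begin{proof}
Let $Y$ be a nilpotent component of $X(A,\fh)$. Choose $(g, z+n) \in Y$ lying on no other component, with $z \in \fz^A$ and $n$ nilpotent. Let $\ell$ be the least positive integer such that $g^\ell$ normalizes $H_1$. Let $\delta$ be the automorphism of $L$ induced by $g^\ell$, and let $\iota : \fl \to \fh$ be the differential of $L \to H$.

The simply connected cover of the derived group of $H$ induces a bijection on nilpotent elements. Indeed, its differential is bijective on the span of the positive root vectors, and its kernel consists of central semisimple elements. So we can write
\[ n = n' + \sum_{i=0}^{\ell-1} g^i \iota(n_1), \]
where $n_1 \in \fl$ is fixed by $\delta$, and $n'$ comes from the remaining simple factors and is fixed by $g$.

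Let $\bar a$ denote the image in $H_1$ of $a \in L$. The formula
\[ (a\delta, y) \mapsto \Bigl( \bar a g, \ z + n' + \sum_{i=0}^{\ell-1} g^i \iota(y) \Bigr) \]
defines a morphism $X(L\delta, \fl) \to X(A,\fh)$ sending $(\delta, n_1)$ to $(g, z+n)$. It maps any component through $(\delta, n_1)$ into $Y$. But the second coordinate of the image acts on $\iota(\fl)$ as $\ad y$ does, and $\ker \iota$ is central. So such a component is nilpotent, a contradiction.
\end{proof}

We may therefore assume that $H$ is simple and simply connected, and that $A = H\sigma$ with $\sigma$ a graph automorphism, possibly trivial. By Lemma \ref{nilp}, it is enough to show that $\rho(\fh) > \dim \fz^A$.

The Lie algebra $\fh$ carries an invariant quadratic form, obtained by reducing the normalized Killing form modulo $p$; see \cite{GN}. In a Chevalley basis, $\beta(e_\alpha, e_{-\alpha})$ is $1$ for long roots, and is the ratio of the squared root lengths for short roots. So Lemma \ref{criterion} applies if $\fz^A = 0$ and $p$ is not this ratio.

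Now $\fz$ is nonzero only if $p$ divides the determinant of the Cartan matrix. In types $A_n$ and $E_6$ a nontrivial graph automorphism acts on $\fz$ as $-1$, and triality fixes no nonzero vector of $\fz$. Regarding $A_3$ as $D_3$ when $p=2$, we are left with the following cases.
\begin{enumerate}
\item Type $A_{n-1}$ with $p \mid n$, where either $p$ is odd and $\sigma = 1$, or $p = 2$ and $n \geq 6$.
\item Types $B_n$ and $D_n$ with $n \geq 3$, $p = 2$ and $\sigma^2 = 1$.
\item Type $C_n$ with $n \geq 2$ and $p = 2$.
\item Types $G_2$ and $E_6$ with $p = 3$, and types $F_4$ and $E_7$ with $p = 2$, all with $\sigma = 1$.
\end{enumerate}

In most of these cases we first treat another group $\tilde H$ with the same root system, using the following observation.

\medskip

$(*)$ {\it If $X(\tilde A, \tilde\fh)$ has no nilpotent components, then its components are the $X_w$ with $w$ admissible and $\dot w \in \tilde A$.}

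\medskip

Indeed, in Lemma \ref{slice} the central elements $h$ contribute no components by assumption. The other elements have centralizers with fewer roots, so by induction they contribute only when $\Phi_h$ is thin. Thus Lemma \ref{reduction} applies.

\subsection{Linear groups}

Take $\tilde H = GL(n)$. The trace and the second coefficient of the characteristic polynomial are invariant. This includes the case $\sigma \neq 1$, since then $p=2$. By Lemma \ref{criterion} there are no nilpotent components, and $(*)$ applies.

Each relevant $w$ acts on $\ft = k^n$ by permuting coordinates, and a cycle of length $\ell$ contributes a subsystem $A_{\ell-1}$ to $\Phi_w$. So an admissible $w$ has $\dim \ft^w = n$ if $p$ is odd, and $\dim \ft^w \geq n/2$ if $p = 2$. In both cases $\rho(\mathfrak{gl}(n)) \geq 3$. Lemma \ref{equations}(1) gives $\rho(\mathfrak{sl}(n)) \geq 2 > \dim \fz$.

\subsection{Orthogonal groups}

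In this subsection and the next, $p = 2$.

\begin{lem} \label{signs}
For $O(2n)$ and $SO(2n+1)$, a signed permutation $w$ is admissible if and only if its underlying permutation is trivial. In that case $\ft^w = \ft$.
\end{lem}

\begin{proof}
Sign changes act trivially on $\ft = k^n$. So $\ft^w$ consists of the vectors which are constant on the cycles of the underlying permutation, and $\Phi_w$ consists of the roots $\pm\epsilon_i \pm \epsilon_j$ with $i \neq j$ in the same cycle. If the permutation is trivial, then $\Phi_w$ is empty and $w$ is admissible.

A cycle of length at least $3$ makes $\Phi_w$ not thin. If $\{i,j\}$ is a cycle, then $w$ acts on the span of $\epsilon_i$ and $\epsilon_j$ either as the reflection in one of $\epsilon_i \pm \epsilon_j$ or as a rotation of order $4$. In each case one of the roots $\alpha = \epsilon_i \pm \epsilon_j$ lies in a negative cycle, and $s_\alpha w$ has a larger fixed space than $w$.
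\end{proof}

Let $J$ be the Gram matrix of the alternating form preserved by $O(2n)$. Then $\mathfrak{so}(2n)$ is the set of matrices $x$ with $Jx$ alternating. Write
\[ \mathrm{Pf}(\lambda J + Jx)/\mathrm{Pf}(J) = \lambda^n + f_1(x) \lambda^{n-1} + f_2(x) \lambda^{n-2} + \cdots. \]
The square of this polynomial is the characteristic polynomial of $x$. So $f_1$ and $f_2$ are invariant under conjugation by the symplectic similitude group $GSp(2n)$, which contains $O(2n)$. On $\mathfrak{gl}(n) \subset \mathfrak{so}(2n)$ they restrict to the first two coefficients of the characteristic polynomial. Hence $f_1 \neq 0$, and the polar form of $f_2$ is nonzero on $(e_\alpha, e_{-\alpha})$ for every $\alpha = \pm\epsilon_i \pm \epsilon_j$.

For $SO(2n)$ the space $\fz$ consists of the scalars. By Lemma \ref{criterion}, neither coset of $SO(2n)$ in $O(2n)$ has a nilpotent component. These cosets cover all the cases needed, after conjugating by triality if $n=4$.

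In every dimension the map $\mathfrak{spin} \to \mathfrak{so}$ has a one-dimensional cokernel, since the isogeny has kernel $\mu_2$. In particular $\mathfrak{so}(2n+1)$ has a nonzero invariant linear form, so $\rho(\mathfrak{so}(2n+1)) \geq 1$ by Lemma \ref{equations}(2). As $\fz = 0$ for $SO(2n+1)$, there are no nilpotent components here either.

Now $(*)$ and Lemma \ref{signs} give $\rho(\mathfrak{so}) = n$ in all cases. So $\rho(\mathfrak{spin}) \geq n-1$ by Lemma \ref{equations}(1). For the spin group, $\dim \fz$ is $2$ in type $D_n$ with $n$ even, and is $1$ otherwise. Since $n \geq 3$, this is less than $n-1$.

\subsection{Symplectic groups}

Take $\tilde H = GSp(2n)$. Let $\tau$ be the differential of the similitude character, so that $\ker \tau = \mathfrak{sp}(2n)$. The space $\fz$ consists of the scalars, for both $Sp(2n)$ and $\tilde H$. It lies in the submodule $\mathfrak{so}(2n)$.

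Suppose that $Y$ is a nilpotent component of $X(\tilde H, \tilde\fh)$, so that $Y$ has excess $1$. Assume first that $Y$ contains a pair $(g,x)$ with $x$ nilpotent and $x \notin \mathfrak{so}(2n)$. Then $Jx$ is symmetric and has a nonzero diagonal entry. The second coefficient of the characteristic polynomial has differential $y \mapsto \tr(xy)$ at $x$. As $y$ runs over $\mathfrak{sp}(2n)$, the matrix $yJ^{-1}$ runs over all symmetric matrices, so $\tr(xy) = \tr(Jx \cdot yJ^{-1})$ is not always zero. This differential is thus independent of $\tau$. By Lemma \ref{equations}(2), $Y$ has excess at least $2$, a contradiction.

So $Y$ lies in $X(\tilde H, \mathfrak{so}(2n))$ and is a component of it. By Lemma \ref{criterion}(1), $Y$ contains a pair $(g,x)$ with $x$ nilpotent and nonzero. As in the proof of Lemma \ref{criterion}(2), the differentials of $f_1$ and $f_2$ at $x$ are independent. Again $Y$ has excess at least $2$. Hence there are no nilpotent components for $\tilde H$, and $(*)$ applies.

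We claim that an admissible $w$ with $\tau(\ft^w) \neq 0$ is trivial. The weights of the natural module are $\epsilon_i$ and $\tau - \epsilon_i$, and these two take different values wherever $\tau \neq 0$. So no power of $w$ sends one to the other. After conjugation, $w$ therefore permutes the $\epsilon_i$. Its cycles have length at most $2$, since $\Phi_w$ is thin. A transposition $(i \, j)$ would give a negative cycle containing $\alpha = \epsilon_i - \epsilon_j$, and $s_\alpha w$ would have a larger fixed space. This proves the claim.

Every component of $X(\tilde H, \mathfrak{sp}(2n))$ is a component of $X_w \cap \{\tau = 0\}$ for some admissible $w$. If $w \neq 1$, it is $X_w$ itself, which is not nilpotent. If $w = 1$, its excess is at least $(n+1) - 1 \geq 2$, so again it is not nilpotent.

\subsection{Exceptional groups}

Let $H$ be $F_4$ with $p = 2$, or $G_2$ with $p = 3$. Then $\fz = 0$. Let $V$ be the quotient of $\fh$ by the ideal generated by the short root vectors. This is the irreducible module of dimension $26$ or $7$, twisted by the special isogeny. It has a nonzero zero weight space and an invariant quadratic form with nondegenerate polar form. By Lemma \ref{zero}, every component of $X(H,V)$ contains a pair $(g,v)$ with $v \neq 0$. Both parts of Lemma \ref{equations} now give $\rho(\fh) \geq \rho(V) \geq 1$.

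Finally, let $H$ be $E_6$ with $p = 3$, or $E_7$ with $p = 2$. Then $\dim \fz = 1$. Let $\tilde H$ be a Levi subgroup of $E_8$ with derived group $H$, and put $c = 8 - \operatorname{rank} H$. The simple roots of $\tilde H$ are part of a basis of the character lattice, so $\dim \tilde\fz = c$. Also $\tilde\fh/\fh$ is a trivial module of dimension $c$. Using the quadratic form of $E_8$, Lemma \ref{criterion} shows that $\tilde H$ has no nilpotent components, and $(*)$ applies.

Suppose that $\dim \ft^w \leq c+1$. The spaces $\tilde\fz \subseteq \ft^w$ are defined over $\mathbb{F}_p$, so $\Phi_w = \Phi_h$ for some $\mathbb{F}_p$-rational $h$. The roots $\epsilon_i - \epsilon_j$ of a subsystem $A_5$ take values $a_i - a_j$ on $h$, with $a_1, \ldots, a_6 \in \mathbb{F}_p$. Two of the $a_i$ agree if $p = 3$, and three agree if $p = 2$. So $\Phi_w$ is not thin. It follows that $\rho(\tilde\fh) \geq c+2$, and Lemma \ref{equations}(1) gives $\rho(\fh) \geq 2$.

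This completes the proofs of Theorems \ref{nonil} and \ref{main}.

\section{Listing the components}

\subsection{Irreducibility and the number of orbits}

Let $G$ be connected of rank $r$, and let $\Lambda$ be the character lattice of $T$. The roots vanishing on all of $\ft$ form the subsystem $\Phi_1 = \Phi \cap p\Lambda$. All its Cartan integers are divisible by $p$, so it is thin. Hence every $w$ acting trivially on $\ft$ is admissible.

\begin{proof}[Proof of Theorem \ref{irred}]
By \cite[3.14]{St2}, $C_G(h)$ is connected for all semisimple $h \in \fg$ if and only if $p$ is not a torsion prime of $G$. (In characteristic $0$ these centralizers are always connected.)

Suppose that $p$ is not a torsion prime and that $w$ is admissible. Taking $h$ generic in $\ft^w$, we see that $w \in W(\Phi_w)$. So $w$ is a product of reflections in orthogonal roots, each of which gives a negative cycle. Admissibility, with $v = 1$, gives $\ft^w = \ft$. Thus the admissible elements are exactly those of $W(\Phi_1)$, and $X_G$ is irreducible if $\Phi_1$ is empty.

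Conversely, suppose that $X_G$ is irreducible. A reflection in a root of $\Phi_1$ would be admissible, so $\Phi_1$ is empty. Then the conjugates of $T \times \ft$ are dense in $X_G$. Since $G/B$ is complete, every pair in $X_G$ lies in $B \times \operatorname{Lie} B$ for some Borel subgroup $B$. If $h \in \operatorname{Lie} B$ is semisimple, then $h$ is tangent to a maximal torus of $B$, and the Bruhat decomposition shows that $C_G(h) \cap B \subseteq C_G(h)^\circ$. So all centralizers of semisimple elements are connected, and $p$ is not a torsion prime.
\end{proof}

The following consequence explains the factor $n+1$ found in \cite{FGS} for $\mathfrak{sp}(2n,q)$ with $q$ even.

\begin{cor}
Let $G$ be connected, and let $c$ be the number of conjugacy classes of $W$ which act trivially on $\ft$. Then $\dim X_G = \dim G + r$, and exactly $c$ components have this dimension. If $G$ is split over $\mathbb{F}_p$, then the number of orbits of $G(q)$ on $\fg(q)$ is $cq^r + O(q^{r - 1/2})$ as $q$ runs over the powers of $p$.
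\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main}. In the split case the Frobenius map preserves each $X_w$. So the second assertion follows from Burnside's lemma and the Lang--Weil estimate.
\end{proof}

{\it Remark:} If $p$ is odd, then $c = 1$ by Minkowski's lemma. So in odd characteristic, and for connected $G$, the variety $X_G$ is equidimensional only when it is irreducible.

\subsection{Odd characteristic}

The dual of $\ft^w$ is $\Lambda_w \otimes k$, where
\[ \Lambda_w = \Lambda / \bigl( (1-w)\Lambda + p\Lambda \bigr). \]
Thus for odd $p$, an element $w$ is admissible if and only if every root has nonzero image in $\Lambda_w$.

\begin{proof}[Proof of Theorem \ref{odd}]
By Theorem \ref{irred}, we may assume that $p$ is a torsion prime. For $PGL(n)$, an element $w$ is admissible if and only if $a_{w(i)} = a_i + b$ for some distinct $a_1, \ldots, a_n \in k$ and some $b \in k$. For $w \neq 1$ this holds exactly when all cycles have length $p$, and then $\dim \ft^w = n/p$.

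Now let $G$ be exceptional. The two forms of $E_7$ give the same $\ft$, so we may use either one. If $w \neq 1$ has order prime to $p$, then $\ft^w$ is spanned by the cocharacters fixed by $w$, and some root is orthogonal to all of these. Also $\Phi_{w^j} \subseteq \Phi_w$. So an admissible element has order a power of $p$. By \cite{Ca}, the classes to be considered are the following, whenever they occur in $W$:
\begin{align*}
p = 3: & \quad A_2, \ \tilde A_2, \ A_2 + \tilde A_2, \ 2A_2, \ 3A_2, \ 4A_2, \ E_6(a_1), \ A_8; \\
p = 5: & \quad A_4, \ 2A_4.
\end{align*}

Let $E = (1-w)\Lambda \otimes \mathbb{Q}$. Then $\Sigma = \Phi \cap E$ is a parabolic subsystem spanning $E$, and $w \in W(\Sigma)$. Let $Q \subseteq P$ be the root and weight lattices of $\Sigma$. Let $\Lambda' \subseteq P$ be the orthogonal projection of $\Lambda$ to $E$, and put $d = \det(1 - w \,|\, E)$. We have $(1-w)\Lambda = (1-w)\Lambda'$ and $(1-w)P \subseteq Q$.

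If $\Lambda' = P$ and $d = [P:Q]$, then $(1-w)\Lambda = Q$ and $w$ is not admissible. The equality $\Lambda' = P$ holds if $G$ is simply connected. This excludes $A_2$, $\tilde A_2$, $2A_2$, $A_4$ and $E_6(a_1)$ for those groups. It also holds for the class $A_2$ in adjoint $E_6$, which is excluded as well. For $E_6(a_1)$ in adjoint $E_6$ we have $|\Lambda_w| \leq d = 3$, so some root of a subsystem $A_5$ maps to zero. For $A_8$ in $E_8$ we have $|\Lambda_w| \leq 9$. Then $\Lambda_w$ does not contain eight elements distinct up to sign, so some root of a subsystem $D_8$ maps to zero.

The remaining classes are those in the table, and we show that they are admissible. Each has order $p$, so $p(\Lambda \cap E) \subseteq (1-w)\Lambda'$. This gives an exact sequence
\begin{equation} \label{exact}
0 \to (\Lambda \cap E)/(1-w)\Lambda' \to \Lambda_w \to \bigl( \Lambda/(\Lambda \cap E) \bigr) \otimes \mathbb{F}_p \to 0.
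\end{equation}
Normalize long roots to have squared length $2$. The nonzero vectors of $\Lambda'$ have squared length at least $1$, $4/3$ and $2$ when $\Sigma$ is $F_4$, $E_6$ and $E_8$ respectively. For $\Sigma = 2A_2$ in adjoint $E_6$, the lattice $\Lambda'$ is generated by $Q$ and the sum of a fundamental weight from each factor, so the bound is again $4/3$. The map $1-w$ multiplies squared lengths in $E$ by $3$ if $p = 3$, and strictly increases them if $p = 5$. So $(1-w)\Lambda'$ contains no roots, and the roots of $\Sigma$ survive in $\Lambda_w$.

There are roots outside $\Sigma$ only for $E_6 \subset E_7$, $E_6 \subset E_8$ and $2A_2 \subset E_6$. Here $p = 3$, and we may take $\Lambda$ to be the root lattice and $\Sigma$ to be standard. In the first case, such a root has coefficient $\pm 1$ on the simple root outside $\Sigma$. In the other two cases, its coefficients on the two simple roots outside $\Sigma$ are, up to sign and order, one of $(0,1)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$. So these roots survive too.

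Finally, \eqref{exact} gives
\[ \dim \ft^w = r - \dim E + \log_p \bigl( d/[\Lambda' : \Lambda \cap E] \bigr). \]
The index is $1$ if $\Sigma = \Phi$ and $3$ in the other three cases. This yields the last column of the table.
\end{proof}

{\it Remark:} For the exceptional groups in the table, the numbers $1 + \dim \ft^w$ agree with the ranks of the maximal nontoral elementary abelian $p$-subgroups of the corresponding complex groups, as listed in \cite{Gr, AGMV}. We have not used this.

\subsection{Even characteristic}

\begin{proof}[Proof of Theorem \ref{classical}]
The prime $2$ is not a torsion prime of $Sp(2n)$, and $\Phi_1$ consists of the long roots. By the proof of Theorem \ref{irred}, the admissible elements are the sign changes. The same holds for the orthogonal groups by Lemma \ref{signs}. Sign changes act trivially on $\ft$, and two of them are $W^\circ$-conjugate exactly when they change the same number of signs. This number can be any of $0, \ldots, n$, except that for $SO(2n)$ it must be even.
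\end{proof}

{\it Remark:} The exceptional groups can behave differently. For $E_8$ with $p=2$, distinct pairs $\pm\alpha$ of roots give the distinct classes of $\Lambda/2\Lambda$ of squared length $2$ modulo $4$. It follows that $1$, $-1$, $-s_\alpha$ and $-s_\alpha s_{\alpha'}$, with $\alpha$ and $\alpha'$ orthogonal, are admissible. They give components of dimensions $256$, $256$, $255$ and $254$. If $w^2 = -1$, then $(1-w)\Lambda$ contains $2\Lambda$, has index $16$ in $\Lambda$ and contains no roots. This gives a further component, of dimension $252$.

\begin{thebibliography}{AGMV}

\bibitem[AGMV]{AGMV} Andersen, K., Grodal, J., M{\o}ller, J. and Viruel, A., The classification of $p$-compact groups for $p$ odd, {\it Ann. of Math.} {\bf 167} (2008), 95--210.

\bibitem[Bo]{Bo} Borel, A., Linear algebraic groups, Second edition, Springer, 1991.

\bibitem[Ca]{Ca} Carter, R. W., Conjugacy classes in the Weyl group, {\it Compositio Math.} {\bf 25} (1972), 1--59.

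\bibitem[FGS]{FGS} Fulman, J., Guralnick, R. and Stong, R., Enumerating orbits of finite classical groups on their Lie algebras, arXiv:2611.22082.

\bibitem[Gr]{Gr} Griess, R., Elementary abelian $p$-subgroups of algebraic groups, {\it Geom. Dedicata} {\bf 39} (1991), 253--305.

\bibitem[GN]{GN} Gross, B. and Nebe, G., Globally maximal arithmetic groups, {\it J. Algebra} {\bf 272} (2004), 625--642.

\bibitem[HS]{HS} Holt, D. and Spaltenstein, N., Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic, {\it J. Austral. Math. Soc. Ser. A} {\bf 38} (1985), 330--350.

\bibitem[Le]{Le} Levy, P., Commuting varieties of Lie algebras over fields of prime characteristic, {\it J. Algebra} {\bf 250} (2002), 473--484.

\bibitem[LS]{LS} Liebeck, M. and Seitz, G., Unipotent and nilpotent classes in simple algebraic groups and Lie algebras, American Mathematical Society, 2012.

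\bibitem[Lu]{Lu} Luna, D., Slices \'etales, {\it Bull. Soc. Math. France, M\'emoire} {\bf 33} (1973), 81--105.

\bibitem[MT]{MT} Motzkin, T. and Taussky, O., Pairs of matrices with property L, II, {\it Trans. Amer. Math. Soc.} {\bf 80} (1955), 387--401.

\bibitem[Ri]{Ri} Richardson, R. W., Commuting varieties of semisimple Lie algebras and algebraic groups, {\it Compositio Math.} {\bf 38} (1979), 311--327.

\bibitem[Ro]{Ro} Roman, V., Commuting varieties in bad characteristic, arXiv:2602.02935.

\bibitem[St1]{St1} Steinberg, R., Endomorphisms of linear algebraic groups, {\it Mem. Amer. Math. Soc.} {\bf 80} (1968).

\bibitem[St2]{St2} Steinberg, R., Torsion in reductive groups, {\it Adv. Math.} {\bf 15} (1975), 63--92.

\end{thebibliography}

\end{document}
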